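\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\S{\mathbb{S}}
\def\Ric{\mathrm{Ric}}
\def\II{\mathrm{II}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE The critical catenoid theorem\\[0.2cm] beyond constant curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} We prove that a rotationally symmetric $3$-ball of positive curvature that satisfies an explicit pinching condition contains exactly one embedded free boundary minimal annulus, up to rotations. This applies to the caps of all oblate ellipsoids of revolution, and to self-shrinkers in Euclidean balls of radius at most $2$. We also show that symmetry and positive curvature are not enough: there are such balls, arbitrarily $C^1$-close to a spherical cap, that contain embedded non-rotational free boundary minimal annuli.
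\end{quote}

\section{Introduction}

A compact minimal surface in a Riemannian ball $M$ has \emph{free boundary} if it meets $\partial M$ exactly along its own boundary, and does so orthogonally. Nitsche \cite{Nit} proved that the only such disks in the Euclidean ball $\B^3$ are flat, and raised the corresponding problem for annuli. Fern\'andez, Hauswirth and Mira \cite{FHM} found infinitely many immersed annuli besides the critical catenoid. In the embedded case, uniqueness was conjectured by Fraser and Li \cite{FL} and proved in 2026 by Chodosh and Gianocca \cite{CG} and by Parise and Zhu \cite{PZ}, who also treat spherical caps. Zhao \cite{Z} gave a third proof.

These results concern ambient spaces of constant curvature, although their conclusion only involves the action of $O(3)$. It is natural to ask whether this symmetry, together with positive curvature, already forces uniqueness. We show that it does under a pinching condition, and that in general it does not.

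An $O(3)$-invariant ball $([0,R]\times\S^2,\,d\rho^2+h(\rho)^2g_{\S^2})$ with positive sectional curvature and weakly convex boundary is isometric to a hypersurface of revolution
\[
M_f=\{(X,y)\in\R^3\times[0,y_1]:\ |X|^2=2f(y)\}.
\]
Here $y=\int_0^\rho\sqrt{1-h'^2}$, and $f=h^2/2$ is a smooth function of $y$ with $f(0)=0$ and $f'>0$ on $[0,y_1)$.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{P}
1\le -f''(y)\le \frac{f'(y)}{y_1-y}\qquad\text{for } 0\le y<y_1.
\end{equation}
Then, up to the action of $O(3)$, there is exactly one embedded free boundary minimal annulus in $M_f$. It is rotational, and it has Morse index $4$ and nullity $2$.
\end{theorem}

The radial and tangential sectional curvatures of $M_f$ are related by
\[
K_{\rm rad}=K_{\rm tan}-(1+f'')h^2K_{\rm tan}^2.
\]
So the first inequality in \eqref{P} says that $K_{\rm rad}\ge K_{\rm tan}$, and the second bounds $K_{\rm rad}$ from above. The second holds whenever $f'$ is concave. Spherical caps correspond to $f''\equiv-1$.

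Let $E_b\subset\R^4$ be the ellipsoid $x_1^2+x_2^2+x_3^2+x_4^2/b^2=1$. By a \emph{cap} of $E_b$ we mean a set $E_b\cap\{x_4\ge d\}$ with $0\le d<b$.

\begin{corollary}\label{cor}
Let $0<b\le1$. Up to rotations:
\begin{enumerate}
\item Every cap of $E_b$ contains exactly one embedded free boundary minimal annulus.
\item $E_b$ contains exactly one embedded minimal torus symmetric with respect to $x_4=0$.
\item Every ball $\{|x|\le r\}\subset\R^3$ with $r\le2$ contains exactly one embedded free boundary annulus that satisfies the self-shrinker equation $\vec H=-x^\perp/2$.
\end{enumerate}
\end{corollary}

For $b=1$, item (2) holds without any symmetry by Brendle's theorem \cite{B1}. Free boundary annuli for the Gaussian weight were studied by Chen \cite{Ch}, who leaves uniqueness open even among rotational examples.

Our second result goes in the opposite direction.

\begin{theorem}\label{fail}
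Let $M$ be a cap of $E_b$, $0<b\le 1$. For every integer $n\ge2$, with at most one exception, there are $O(3)$-invariant metrics on $M$, arbitrarily $C^1$-close to the original one, with the following properties.
\begin{enumerate}
\item They have positive sectional curvature, and near $\partial M$ they are homothetic to the original metric. If $b<1$, they satisfy $K_{\rm rad}\ge K_{\rm tan}$.
\item They admit an embedded non-rotational free boundary minimal annulus, invariant under the prismatic group of order $4n$.
\end{enumerate}
\end{theorem}

Thus the second inequality in \eqref{P} cannot be removed. Doubling a hemisphere, we also obtain positively curved $O(3)$-invariant metrics on $\S^3$ with embedded non-rotational minimal tori close to the Clifford torus.

These theorems enlarge the class of ambient spaces. They do not settle the main problems that remain in $\B^3$ itself, such as uniqueness in genus zero with three boundary components.

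The proof of Theorem \ref{main} builds on two known arguments. One is the reduction of a spectral problem to a divergence-free tensor on $\S^2$, due to Chodosh and Gianocca \cite{CG}. The other is the use of conformal vector fields by Fraser and Schoen \cite{FS}. To run them in variable curvature we need a two-piece property, a splitting of the second variation of the energy, and a way to count the solutions of a non-explicit ODE.

Section \ref{sec:prelim} collects the geometry of $M_f$. Section \ref{sec:two} proves the two-piece property, and Section \ref{sec:zero} applies it to surfaces of genus zero. Section \ref{sec:rot} shows that embedded annuli are rotational, and Section \ref{sec:uni} completes the proofs of Theorem \ref{main} and Corollary \ref{cor}. Theorem \ref{fail} is proved in Section \ref{sec:fail}.

\section{Minimal surfaces in rotational balls}\label{sec:prelim}

Until the end of Section \ref{sec:zero} we only assume that $f''\le-1$. Write $M=M_f$, let $g$ be its metric, and put $h=|X|$ and $\ell=(h^2+f'^2)^{1/2}$. The exterior unit normal of $M$ is $(X,-f')/\ell$, and its second fundamental form is
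\[
\II=\ell^{-1}\big(g-(1+f'')\,dy^2\big).
\]
The principal curvatures are therefore $k_1=1/\ell$, twice, and a radial one $k_2\ge k_1$. In particular $\Ric>0$. For $a\in\R^3$ let $X_a=\langle X,a\rangle$. Then
\[
\nabla^2X_a=-k_1X_a\,\II,\qquad \nabla^2y=k_1f'\,\II .
\]
By the Gauss equation, the tensor $\cS=\Ric-k_1\big((\operatorname{tr}\II)g-\II\big)$ has eigenvalues $0$, $0$ and $2k_1(k_2-k_1)$. Hence
\begin{equation}\label{static}
X_a\Ric-\nabla^2X_a+(\Delta X_a)g=X_a\cS,\qquad \cS\ge0 .
\end{equation}
The boundary $\partial M$ is umbilical, with constant principal curvature $\sigma\ge0$. If $\eta$ is its exterior unit normal, then $\partial_\eta X=\sigma X$ and $\partial_\eta y>0$.

Let $\Sigma$ be a connected embedded free boundary minimal surface in $M$, with unit normal $N$ and second fundamental form $A$. Put $\lambda=k_1\operatorname{tr}_\Sigma\II>0$. On $\Sigma$ we have
\begin{equation}\label{eqs}
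\Delta X=-\lambda X,\qquad \Delta y=\lambda f',\qquad \Ric(N,N)=\lambda+\cS(N,N).
\end{equation}
Consider the quadratic form
\[
\cH(\varphi)=\int_\Sigma\big(|\nabla\varphi|^2-\lambda\varphi^2\big)-\sigma\int_{\partial\Sigma}\varphi^2 .
\]
The functions $X_a$ lie in its kernel, and $\cH(1)<0$. The second variation of area in the direction $\varphi N$ is
\begin{equation}\label{Q}
Q(\varphi)=\cH(\varphi)-\int_\Sigma\big(|A|^2+\cS(N,N)\big)\varphi^2 .
\end{equation}

\section{The two-piece property}\label{sec:two}

The next property was found by Ros \cite{R} in $\S^3$ and by Lima and Menezes \cite{LM} in $\B^3$. Our proof is a Frankel-type argument for the conformal metric that Brendle uses in \cite{B2}.

\begin{proposition}\label{two}
For every unit vector $a$, the set $\Sigma\cap\{X_a>0\}$ is connected.
\end{proposition}

\begin{proof}
Write $V=X_a$, so that $|\nabla V|\le1$. Suppose that $\Sigma\cap\{V>0\}$ is the disjoint union of two non-empty open sets $\Sigma_1,\Sigma_2$. For paths $\gamma$ in $M\cap\{V>0\}$ from $\Sigma_1$ to $\Sigma_2$, let $L(\gamma)=\int_\gamma ds/V$.

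{\bf Step 1:} \emph{On the paths with $L\le C$, the function $V$ has a uniform positive lower bound.}

Otherwise there are such paths $\gamma_j$ with $v_j=\min_{\gamma_j}V\to0$. Along $\gamma_j$ the function $\log V$ varies by at most $C$, so $\gamma_j$ has length $O(v_j)$. Up to a subsequence, both endpoints converge to a point $q\in\Sigma$ with $V(q)=0$.

Since $\Sigma$ is compact and embedded, the endpoints are also joined inside $\Sigma$ by a path of length $O(v_j)$. On this path $V$ starts at a value $\ge v_j$, and it must vanish somewhere. Therefore $\nabla^\Sigma V(q)\ne0$. If $q\in\partial\Sigma$, this gradient is tangent to $\partial\Sigma$, because $\partial_\eta V=\sigma V$. In either case $\Sigma\cap\{V>0\}$ is connected near $q$, a contradiction.

{\bf Step 2:} \emph{A minimizing geodesic.}

As $\Ric>0$, we can fix a small $\tau>0$ such that $\zeta=1+\tau(y_1-y)$ satisfies $\zeta\Ric-\nabla^2\zeta+(\Delta\zeta)g>0$. For $\varepsilon>0$ let $U=V+\varepsilon\zeta$ and $\tilde g=U^{-2}g$. By \eqref{static},
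\begin{equation}\label{strict}
U\Ric-\nabla^2U+(\Delta U)g>0\qquad\text{on }\{V>0\}.
\end{equation}
The $\tilde g$-principal curvatures of $\partial M$ equal $\sigma U-\partial_\eta U=\varepsilon(\sigma\zeta-\partial_\eta\zeta)>0$.

Choose $\delta>0$ so that all paths with $L\le\inf L+1$ lie in $\{V\ge2\delta\}$. Let $\gamma$ minimize the $\tilde g$-length among the paths from $\Sigma_1$ to $\Sigma_2$ in the compact set $\{V\ge\delta\}$. For small $\varepsilon$ we have $L(\gamma)\le\inf L+1$, so $\gamma$ avoids $\{V=\delta\}$.

By strict convexity, $\gamma$ is a $\tilde g$-geodesic that can meet $\partial M$ only at its endpoints, and only transversally. If it did, moving that endpoint along $\Sigma$ in the direction $-\eta$ would shorten it. So $\gamma$ lies in the interior of $M$, and it is orthogonal to $\Sigma$ at both ends.

{\bf Step 3:} \emph{Conclusion.}

Move a small piece of $\Sigma_i$ along $\gamma$ by its $\tilde g$-parallel surfaces. In the metric $g$ this is a flow with velocity $U\nu$, where $\nu$ is the unit normal. If $H=\operatorname{div}\nu$ and $B$ are the mean curvature and the second fundamental form of the moving surface, then
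\[
\partial_tH=-\Delta U+\nabla^2U(\nu,\nu)+H\,\partial_\nu U-\big(|B|^2+\Ric(\nu,\nu)\big)U .
\]
Since $\partial_tU=U\partial_\nu U$, \eqref{strict} gives $\partial_t(H/U)<0$. Thus $H<0$ for $t>0$.

There are no focal points in the interior of $\gamma$, so both flows reach its midpoint smoothly. Near that point they are the level sets of smooth local distance functions $d_1,d_2$, and $d_1+d_2$ has a minimum there. Hence the two mean curvatures have non-negative sum at the midpoint, a contradiction.
\end{proof}

\section{Surfaces of genus zero}\label{sec:zero}

In this section $\Sigma$ has genus zero and is not a disk. Then no $X_a$ with $a\neq0$ vanishes identically on $\Sigma$.

We use the theorem of Hartman and Wintner \cite{HW}: a non-trivial $C^2$ solution of $|\Delta\varphi|\le C(|\varphi|+|\nabla\varphi|)$ with $\varphi(0)=0$ has the form $\operatorname{Re}(cz^k)+o(|z|^k)$, with $c\ne0$. We combine it with the following consequence of the Jordan curve theorem.

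\smallskip
\noindent$(*)$ \emph{If a continuous function $\varphi$ has alternating signs on four arcs that leave a point of $\Sigma$, then $\{\varphi>0\}$ and $\{\varphi<0\}$ are not both connected.}
\smallskip

The Euclidean version of the next lemma is in \cite{FS,KM}.

\begin{lemma}\label{graph}
The map $X$ does not vanish on $\Sigma$, and $n=X/h$ is a homeomorphism onto the complement of a finite union of disks in $\S^2$. It is a diffeomorphism in the interior. Moreover, $A\not\equiv0$, and the functions $\psi\circ n$ with $\psi\in C^\infty(\S^2)$ are dense in $H^1(\Sigma)$.
\end{lemma}

\begin{proof}
By Proposition \ref{two} and $(*)$, no $X_a$ with $a\neq 0$ vanishes together with its differential at an interior point. So $X\ne0$, and $n$ is a local diffeomorphism in the interior. From \eqref{eqs},
\begin{equation}\label{harm}
\operatorname{div}(h^2\nabla n)=-h^2|\nabla n|^2n,\quad \Delta h=(|\nabla n|^2-\lambda)h,\quad \partial_\eta n=0,\quad\partial_\eta h=\sigma h .
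\end{equation}

The map $n$ embeds $\partial\Sigma$ in $\S^2$. Let $q\in\partial\Sigma$, let $T$ be a unit tangent to $\partial\Sigma$ at $q$, and let $a$ be a unit vector orthogonal to $n(q)$ and $dn(T)$. At $q$, the function $n_a=\langle n,a\rangle$ and its gradient vanish, and \eqref{harm} gives
\[
\nabla^2n_a(T,\eta)=0,\qquad \nabla^2n_a(\eta,\eta)=-\nabla^2n_a(T,T).
\]
Suppose that this Hessian is zero. In a conformal half-disk, the even extension of $n_a$ is $C^2$, so it equals $c\operatorname{Re}z^k+o(|z|^k)$ with $c\ne0$ real and $k\ge3$. This contradicts $(*)$ and Proposition \ref{two}.

So the Hessian is not zero. In particular $\partial\Sigma$ is not a geodesic of $\partial M$, and $A\not\equiv0$. Let $(s,d)$ be Fermi coordinates in $\S^2$ around a component of $n(\partial\Sigma)$. For a suitable sign of $d$, the function $d\circ n$ is a smooth positive multiple of the squared distance to $\partial\Sigma$. Thus $(s\circ n,\sqrt{d\circ n})$ are smooth collar coordinates on $\Sigma$.

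Attach to each boundary component the disk of $\S^2$ on the side $d<0$. Then $n$ extends to a local homeomorphism from a closed connected surface to $\S^2$, which must be a homeomorphism. Finally, the smooth functions that do not depend on the second collar coordinate near $\partial\Sigma$ are dense in $H^1(\Sigma)$, and each of them has the form $\psi\circ n$.
\end{proof}

For $\B^3$, the next theorem and the idea of its proof are due to Chodosh and Gianocca \cite{CG}.

\begin{theorem}\label{first}
If $\cH(\varphi,1)=0$, then $\cH(\varphi)\ge0$, with equality only if $\varphi=X_a$ for some $a\in\R^3$.
\end{theorem}

\begin{proof}
Let $\mathbf a$ be the push-forward by $n$ of the tensor-valued measure $h^2\sum_j dn(e_j)\otimes dn(e_j)\,dA$, where $e_1,e_2$ is an orthonormal frame of $\Sigma$. It is non-negative. By \eqref{harm}, $\int h^2\langle\nabla(W\circ n),\nabla n\rangle=0$ for every tangent field $W$ on $\S^2$, so $\mathbf a$ is divergence-free. Also by \eqref{harm},
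\begin{equation}\label{push}
\cH(h\,\psi\circ n)=\int_{\S^2}\mathbf a(d\psi,d\psi)-\psi^2\operatorname{tr}\mathbf a .
\end{equation}

We claim that the right-hand side has index at most one on $C^\infty(\S^2)$. Average $\mathbf a$ over rotations close to the identity and add a small multiple of the metric. A two-dimensional negative subspace would survive this operation, so we may assume that $\mathbf a$ is smooth and positive definite.

The cofactor tensor of $\mathbf a$ is then symmetric, positive and Codazzi. Viewed as an $\R^3$-valued one-form it is closed, and its primitive parametrizes the boundary of a convex body $K$ by the Gauss map. In terms of mixed volumes, the right-hand side of \eqref{push} is $-6V(\psi,\psi,K)$. Minkowski's quadratic inequality \cite[Section 7.3]{S} states that
\[
V(\psi,1,K)^2\ge V(\psi,\psi,K)\,V(1,1,K)
\]
for support functions $\psi$. It is unchanged when a constant is added to $\psi$, so it holds for all smooth $\psi$. This proves the claim.

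By density, $\cH$ has index one. Since $\cH(1)<0$, the inequality in the statement follows, and equality forces $\varphi\in\ker\cH$.

Let $\varphi\in\ker\cH$. By Lemma \ref{graph} we can subtract some $X_a$ so that $\varphi$ and $d\varphi$ vanish at an interior point. If the result is not zero, it has at least three nodal domains, by $(*)$. Some non-trivial combination of its restrictions to two of them is $\cH$-orthogonal to $1$, and $\cH$ vanishes on this combination. So the combination lies in $\ker\cH$ and vanishes on an open set, which contradicts unique continuation.
\end{proof}

\section{Rotational symmetry}\label{sec:rot}

In this section and the next we assume both inequalities in \eqref{P}. Let $\Sigma$ be an embedded free boundary minimal annulus, with a conformal parametrization
\[
F=(X,y):[-T,T]\times(\R/2\pi\mathbb Z)\to M,\qquad (t,\theta)\mapsto F(t,\theta).
\]

\subsection{The second variation of the energy}
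Call a field $V=(V',V_0):\Sigma\to\R^3\times\R$ \emph{admissible} if it is tangent to $M$, and tangent to $\partial M$ along $\partial\Sigma$. This means that
\begin{equation}\label{adm}
\langle X,V'\rangle=f'V_0\ \text{ on }\Sigma,\qquad V_0=0\ \text{ on }\partial\Sigma .
\end{equation}
The map $F$ is critical for $\frac12\int|\nabla F|^2$ among maps $(\Sigma,\partial\Sigma)\to(M,\partial M)$. Let $\cE$ be its second variation.

For a variation with velocity $V$ we have $\langle X,\ddot X\rangle-f'\ddot y=-|V'|^2+f''V_0^2$, and $\ddot y=0$ on $\partial\Sigma$. Integrating $\int|\nabla V|^2+\langle\nabla F,\nabla\ddot F\rangle$ by parts and using \eqref{eqs}, we obtain
\begin{equation}\label{split}
\cE(V)=\sum_{j=1}^3\cH(V_j)+\int_\Sigma\big(|\nabla V_0|^2+\lambda f''V_0^2\big),\qquad V'=(V_1,V_2,V_3).
\end{equation}

\begin{proposition}\label{energy}
Let $V$ be admissible, with $\cH(V_j,1)=0$ for $j=1,2,3$. Then $\cE(V)\ge0$. If equality holds, then $V=(PX,\,c(y_1-y))$ for a constant matrix $P$ and some $c\in\R$.
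\end{proposition}

\begin{proof}
The function $w=y_1-y$ is positive in the interior, vanishes to first order on $\partial\Sigma$, and satisfies $\Delta w=-\lambda f'$. So $V_0/w$ is smooth, and the last integral in \eqref{split} equals
\[
\int_\Sigma w^2\Big|\nabla\frac{V_0}{w}\Big|^2+\lambda\,(f'+wf'')\,\frac{V_0^2}{w}.
\]
By \eqref{P} this is non-negative, and it vanishes only if $V_0/w$ is constant. Theorem \ref{first} handles the other three terms.
\end{proof}

\subsection{Conformal fields}
An admissible field is \emph{conformal} if it preserves the conformal class of the induced metric to first order. The next lemma is known from \cite{EM,FS}.

\begin{lemma}\label{conf}
There is a subspace $\mathcal D\subset C^\infty(\Sigma)$ of codimension at most one and a linear map $\varphi\mapsto V^\varphi$ on $\mathcal D$, such that $V^\varphi$ is conformal, has normal part $\varphi N$, and satisfies $\cE(V^\varphi)=Q(\varphi)$.
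\end{lemma}

\begin{proof}
The field $\varphi N+w_1F_t+w_2F_\theta$ is admissible if $w_1=0$ on $\partial\Sigma$. It is conformal if, in addition,
\[
\partial_tw_1-\partial_\theta w_2=a_1\varphi,\qquad \partial_tw_2+\partial_\theta w_1=a_2\varphi,
\]
where $a_1=2A_{tt}/|F_t|^2$ and $a_2=2A_{t\theta}/|F_t|^2$.

Let $w_1$ solve $(\partial_t^2+\partial_\theta^2)w_1=\partial_t(a_1\varphi)+\partial_\theta(a_2\varphi)$ with zero boundary values. The form $(a_2\varphi-\partial_\theta w_1)\,dt+(\partial_tw_1-a_1\varphi)\,d\theta$ is then closed. Integrating its period in $t$ shows that it is exact if $\int a_1\varphi\,dt\,d\theta=0$. This condition defines $\mathcal D$, and we take for $w_2$ the primitive with zero mean.

The difference between the energy and area densities is quadratic in the trace-free part of the induced metric. Along a variation with conformal velocity it therefore vanishes to fourth order, and the two second variations agree.
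\end{proof}

\begin{theorem}\label{rot}
$\Sigma$ is rotational and has index $4$. The kernel of $Q$ has dimension $2$ and consists of the normal parts of the rotations of $M$.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the four-dimensional space spanned by $1$ and the $X_a$. We have $\cH(c+X_a)=c^2\cH(1)$. By Lemma \ref{graph}, $A\not\equiv0$ and no non-zero $X_a$ vanishes on an open set. So $Q$ is negative definite on $\mathcal N$, by \eqref{Q}. By Lemma \ref{conf}, $\cE$ is negative definite on a three-dimensional space $\mathcal V$.

All the maps $F(t,\theta+s)$ are critical for the energy, so $F_\theta\in\ker\cE$. The four-dimensional space $\mathcal V\oplus\R F_\theta$ contains a non-zero field that satisfies the three conditions of Proposition \ref{energy}. That field has $\cE\ge0$, so it is a multiple of $F_\theta$. Hence
\[
X_\theta=PX,\qquad y_\theta=c(y_1-y).
\]
Integration in $\theta$ gives $c=0$. Then $\langle PX,X\rangle=0$ by \eqref{adm}, and $P$ is skew-symmetric because $n(\Sigma)$ has interior points. Thus $\Sigma$ is invariant under the rotations $e^{sP}$. As $n$ is injective, we may assume that
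\[
X=(r(t)\cos\theta,\ r(t)\sin\theta,\ z(t)).
\]

Let $\mathcal D_0\subset\mathcal D$ be defined by $\cH(V_j^\varphi,1)=0$ for $j=1,2,3$. It has codimension at most four in $C^\infty(\Sigma)$, and $Q\ge0$ on it. So the index is $4$.

If $0\ne\varphi\in\ker Q$, then $\mathcal N\oplus\R\varphi$ meets $\mathcal D_0$ non-trivially, which forces $\varphi\in\mathcal D_0$. Thus $V^\varphi=(PX,c(y_1-y))$ for some new $P$ and $c$. It remains to prove that $c=0$, since $P$ is then skew-symmetric as before.

Average $V^\varphi$ over the rotations that preserve $\Sigma$, and subtract a multiple of $F_\theta$. This gives a conformal field of the same form, with the same $c$ and with $P=\operatorname{diag}(p_1,p_1,p_2)$. The conformality of $F$ and that of the field read
\[
r_t^2-r^2+z_t^2+y_t^2=0,\qquad p_1(r_t^2-r^2)+p_2z_t^2-c\,y_t^2=0 .
\]
So $(p_2-p_1)z_t^2=(p_1+c)y_t^2$. At the minimum of $y$ we have $h_t=0$, and hence $z_t\ne0$, because $n$ is a local diffeomorphism. It follows that $p_2=p_1$, and then that $c=-p_1$. Finally, \eqref{adm} on $\partial\Sigma$ gives $p_1=0$.
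\end{proof}

\section{Uniqueness: proof of Theorem \ref{main}}\label{sec:uni}

\subsection{The profile curve}
Write the metric as $d\rho^2+h(\rho)^2(d\vartheta^2+\cos^2\vartheta\,d\theta^2)$, with $0\le\rho\le R$. Let $p=h'(\rho)$, so that $0<p\le1$ for $\rho<R$. Let $\alpha$ be the angle from $\partial_\vartheta$ to the profile curve of a rotational surface. In a conformal parameter $t$, minimality is equivalent to
\begin{equation}\label{ode}
\rho_t=h\sin\alpha\cos\vartheta,\qquad \vartheta_t=\cos\alpha\cos\vartheta,\qquad \alpha_t=2p\cos\alpha\cos\vartheta+\sin\alpha\sin\vartheta .
\end{equation}
The function $m=\sin\alpha\cos\vartheta$ satisfies
\begin{equation}\label{m}
\rho_t=hm,\qquad m_t=2p\cos^2\alpha\cos^2\vartheta .
\end{equation}

By Lemma \ref{graph}, an embedded free boundary annulus has $|\alpha|<\pi/2$ in the interior, and $\alpha$ runs from $-\pi/2$ to $\pi/2$. By \eqref{m}, $\alpha$ vanishes exactly once, say at $t=0$. We call $(\rho_0,\vartheta_0)=(\rho(0),\vartheta(0))$ the \emph{initial data} of the annulus.

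The set $\{\vartheta=0,\ |\alpha|=\pi/2\}$ is invariant under \eqref{ode}, so $\alpha_t\ne0$ whenever a solution with $\alpha(0)=0$ reaches $|\alpha|=\pi/2$. Extend $h$ slightly beyond $R$. Near the initial data of an annulus, the radii $\rho_\pm$ at which $\alpha$ first reaches $\pm\pi/2$ define a smooth map
\[
\Psi(\rho_0,\vartheta_0)=(\rho_-,\rho_+).
\]

We consider all the balls $\{\rho\le R'\}$ with $0<R'\le R$. They satisfy \eqref{P}. Rescaled to radius one, they form a smooth family that extends to $R'=0$, where it is $\B^3$.

\begin{lemma}\label{open}
At the initial data of any embedded free boundary annulus in one of these balls, including $R'=0$, the differential $d\Psi$ is invertible.
\end{lemma}

\begin{proof}
A vector $(\dot\rho_0,\dot\vartheta_0)\in\ker d\Psi$ produces a rotationally invariant element of $\ker Q$. For $R'>0$ this element vanishes, by Theorem \ref{rot}.

For $R'=0$ the annulus is the critical catenoid, and $T\tanh T=1$. Its invariant Jacobi fields are spanned by the odd function $\tanh t$ and the even function $1-t\tanh t$. Neither satisfies the boundary condition $\varphi'(T)=\varphi(T)/T$, so the element vanishes in this case too.

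Write the profile as a graph $\rho(\vartheta)$. Its variation has Cauchy data $(\dot\rho_0,\,-2hp\,\dot\vartheta_0)$ at $\vartheta_0$. Hence $\dot\rho_0=\dot\vartheta_0=0$.
\end{proof}

\begin{lemma}\label{closed}
Let $R_1<R$. The rescaled initial data of the embedded free boundary annuli with $R'\in[0,R_1]$, together with $R'$, form a compact set.
\end{lemma}

\begin{proof}
Here $p\ge p_*=h'(R_1)>0$. After a reflection, assume that $\vartheta_0\ge0$. For $t>0$,
\[
\frac{d\alpha}{d\vartheta}=2p+\tan\vartheta\tan\alpha,\qquad
\frac{d\log h}{d\alpha}=\frac{p\tan\alpha}{2p+\tan\vartheta\tan\alpha}\le\min\{\tan\alpha,\cot\vartheta\}.
\]
While $\alpha,\vartheta\le\pi/4$ we have $d\alpha/d\vartheta\le3$, so $\vartheta\ge\pi/12$ once $\alpha\ge\pi/4$. Let $\Lambda$ be the increase of $\log h$ from $t=0$ to the boundary, which is the same on both sides. It follows that $\Lambda$ is bounded by a universal constant, so the rescaled $\rho_0$ stays away from zero. It also follows that $\Lambda\le\frac\pi2\cot\vartheta_0$.

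Suppose that $\vartheta_0>\pi/4$. At the end where $\alpha=-\pi/2$ we have $\alpha_t>0$, and so $\vartheta<0$. The branch $t<0$ therefore crosses the whole interval $0\le\vartheta\le\pi/4$. On $[\pi/8,\pi/4]$, either $|\alpha|\ge\pi/4$ at some point, where $|m|\ge1/2$, or $dm/d\vartheta\ge p_*$ throughout. In both cases $|\tan\alpha|\ge|m|\ge\pi p_*/8$ on $[0,\pi/8]$. Since $d\log h/d\vartheta=p\tan\alpha$, we get $\Lambda\ge(\pi p_*/8)^2$. So $\vartheta_0$ stays away from $\pi/2$.

Now $m_t(0)$ is bounded away from zero, and \eqref{m} bounds the length of the $t$-interval. Every sequence of profiles thus subconverges to a solution of \eqref{ode} with the same boundary conditions. In the limit $|\alpha|<\pi/2$ in the interior, since $\alpha_t\ne0$ where $|\alpha|=\pi/2$. So the limit is embedded.
\end{proof}

\subsection{Counting the annuli}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{rot}, we only need to count the rotational annuli with a given axis. By Lemmas \ref{open} and \ref{closed}, their number is constant for $R'\in[0,R)$. It equals one at $R'=0$. By Lemma \ref{open}, each annulus for $R'=R$ continues to smaller radii, so there is at most one.

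For existence, let $R'\to R$. By uniqueness, the annuli have $\vartheta_0=0$. If $m_t(0)=2h'(\rho_0)$ does not tend to zero, a subsequence converges to the desired annulus, as in Lemma \ref{closed}.

Otherwise $h'(R)=0$ and $\rho_0\to R$. Then $(R-\rho)/(R-\rho_0)$ converges on compact subsets of $0\le\vartheta<\pi/2$ to a solution $\varphi\ge0$ of the linearized problem
\[
(\cos\vartheta\,\varphi')'=2h(R)h''(R)\cos\vartheta\,\varphi,\qquad\varphi(0)=1,\quad\varphi'(0)=0 .
\]
As $h''(R)<0$, the function $\cos\vartheta\,\varphi'$ is negative and non-increasing for $\vartheta>0$. So $\varphi\to-\infty$ as $\vartheta\to\pi/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $f'$ is concave, then $f'(y)+(y_1-y)f''(y)\ge f'(y_1)\ge0$. The caps of $E_b$ have $f''=-1/b^2$, so item (1) follows.

A torus as in item (2) is connected and symmetric, so it meets $x_4=0$. Being embedded and not contained in this sphere, it does so orthogonally. It is therefore the double of a free boundary annulus in the cap $x_4\ge0$. Conversely, the double of such an annulus is an embedded minimal torus.

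Self-shrinkers are the minimal surfaces of the metric $e^{-|x|^2/4}|dx|^2$. With $s=|x|^2/4\in[0,1]$ one computes
\[
f=2se^{-s},\qquad \frac{dh}{d\rho}=1-s,\qquad \frac{dy}{ds}=\sqrt{2-s}\,e^{-s/2},\qquad f''=-1-\frac1{(2-s)^2}.
\]
So $f''<-1$ and $f'$ is concave, which proves item (3).
\end{proof}

\section{Non-rotational annuli: proof of Theorem \ref{fail}}\label{sec:fail}

We concentrate curvature in a thin shell through the waist of the rotational annulus. To keep an exact solution at hand, we prescribe the profile curve and recover the metric from it.

\subsection{The metrics}
Let $\Sigma_0$ be the annulus of Theorem \ref{main} in the cap $M$. It has $\vartheta_0=0$. Along it, regard $\alpha$ and $p$ as functions $\alpha_0(\vartheta)$ and $p_0(\vartheta)$, which are odd and even respectively.

Fix an even cutoff function $\chi(\vartheta)$, equal to $1$ near $0$ and supported away from $\partial\Sigma_0$. Fix a smooth even function $\beta\ge0$, supported in $[-1,1]$, constant near $0$ and non-increasing on $[0,1]$, with
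\[
\int_{-1}^1\frac{\beta'(s)}{s}\,ds=-p_0(0).
\]
For $c$ in a compact subset of $(0,\infty)$ and small $\delta>0$, define
\[
\alpha=\alpha_0+2c\delta^2\chi(\vartheta)\int_0^{\vartheta/\delta}\beta(s)\,ds,\qquad p=\tfrac12\big(\alpha'-\tan\vartheta\tan\alpha\big).
\]
Define $h$ and $\rho$ by $(\log h)'=p\tan\alpha$ and $\rho'=h\tan\alpha$, with their original values at $\vartheta=0$. Here primes denote derivatives in $\vartheta$. Direct differentiation gives
\begin{equation}\label{pprime}
p=p_0+O(\delta),\qquad p'=p_0'+c\,\beta'(\vartheta/\delta)+O(\delta|\vartheta|).
\end{equation}
On the support of $\chi$, the quotient $p_0'/\vartheta$ is bounded above by a negative constant. By \eqref{pprime}, so is $p'/\vartheta$.

The functions $h,\rho$ are even, $\rho''(0)>0$, and $\rho'>0$ for $\vartheta>0$. So $h$ is a smooth function of $\rho\ge\rho_0$, with $dh/d\rho=p$. Beyond the support of $\chi$, it defines a metric homothetic to the original one.

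Near $\vartheta=0$ we have $\alpha=\alpha_0+\kappa\vartheta$, with $\kappa=2c\delta\beta(0)$. Since $M$ is analytic, $h$ agrees there with an analytic function of $(\rho,\kappa)$, defined in a fixed neighborhood of $(\rho_0,0)$, which for $\kappa=0$ is the original warping function. We use it to extend $h$ to $\rho<\rho_0$, and we join the extension to the original function with a fixed cutoff. On $[0,\rho_0]$ the change is $O(\delta)$ in every $C^k$ norm.

We obtain smooth $O(3)$-invariant metrics $g_{\delta,c}$ that depend smoothly on $c$, and converge in $C^1$ to the original metric as $\delta\to0$. For $\rho\ge\rho_0$ their curvatures are
\[
K_{\rm tan}=\frac{1-p^2}{h^2},\qquad K_{\rm rad}=-\frac{p'}{h^2\tan\alpha}.
\]
By \eqref{pprime}, the first converges uniformly to its original value, and the second is at least $1-o(1)$ times its original value. If $b<1$, the original metric has $K_{\rm rad}>K_{\rm tan}$ away from the center. This proves item (1).

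By construction the profile solves \eqref{ode}. It generates an embedded free boundary minimal annulus $\Sigma_{\delta,c}$ for $g_{\delta,c}$.

\subsection{The Jacobi operator}
A rotation about a horizontal axis gives the Jacobi field $J\cos\theta$, with $J=h\sin\alpha$. This field satisfies the boundary condition, so it determines the coefficients of $Q$. On functions $\varphi(t)\cos k\theta$, the form $Q$ is a positive multiple of
\[
q_k(\varphi)=\int_{-T}^T\Big[\varphi_t^2+\Big(k^2-1+\frac{J_{tt}}J\Big)\varphi^2\Big]dt-\frac{J_t(T)}{J(T)}\big(\varphi(T)^2+\varphi(-T)^2\big).
\]
By \eqref{ode}, $J_t=h\,[\,p\cos\vartheta\,(1+\cos^2\alpha)+\sin\vartheta\sin\alpha\cos\alpha\,]$. Hence
\[
J_{tt}=h\cos\vartheta\,(1+\cos^2\alpha)\,p_t+G(\vartheta,\alpha,h,p),
\]
where $G$ is smooth and vanishes for $\vartheta=\alpha=0$.

For $|\vartheta|\le\delta$ we have $J=2hp_0(0)\vartheta\,(1+O(\delta))$ and $\vartheta_t=1+O(\delta^2)$. By \eqref{pprime}, $J_{tt}/J$ is the sum of two terms. The first is uniformly bounded and converges almost everywhere to the original coefficient. The second is
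\[
(1+O(\delta))\,\frac{c\,\beta'(\vartheta/\delta)}{p_0(0)\,\vartheta}.
\]
It is non-positive, it is supported in $|\vartheta|\le\delta$, and its integral tends to $-c$. After identifying the $t$-intervals linearly, we conclude that
\begin{equation}\label{limit}
q_k(\varphi)\longrightarrow q_k^0(\varphi)-c\,\varphi(0)^2\qquad\text{as }\delta\to0,
\end{equation}
where $q^0_k$ is the form of $\Sigma_0$. Since $H^1$ embeds in $C^{1/2}$, the convergence holds in the norm of quadratic forms on $H^1$, uniformly in $c$.

The function $J$ changes sign and lies in the kernel of $q_1^0$. So $q_1^0$ has a negative direction and $q_0^0$ has two. These account for the index $4$ of $\Sigma_0$, and $J$ accounts for its nullity. Hence $q_k^0$ is positive definite for $k\ge2$, and the numbers
\[
c_k=\min\{q_k^0(\varphi):\varphi(0)=1\},\qquad k\ge2,
\]
are positive and strictly increasing.

From now on we restrict to even functions. For $k\ge2$, the limit form in \eqref{limit} is positive definite if $c<c_k$, and it has one negative eigenvalue if $c>c_k$. Its second eigenvalue is always positive.

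For $k=0$, the limit form is degenerate for at most one value $c_*$. Indeed, a kernel element is determined on $[0,T]$, up to scale, by the boundary condition at $T$, and it must satisfy $-2\varphi_t(0^+)=c\,\varphi(0)$.

\subsection{Bifurcation}
Let $n\ge2$ satisfy $c_n\ne c_*$, which excludes at most one $n$. Choose a compact interval $I\subset(0,c_{2n})$ that has $c_n$ in its interior and avoids $c_*$, and fix $\delta$ small.

We work with functions that are even in $t$, even in $\theta$ and $2\pi/n$-periodic in $\theta$, so only the modes $k=0,n,2n,\dots$ occur. Let $\mu(c)$ be the first eigenvalue of $Q$ in the mode $k=n$, and let $e_c$ be its normalized eigenfunction. By \eqref{limit}, $\mu$ has opposite signs at the two endpoints of $I$. All the other eigenvalues are non-zero on $I$, by \eqref{limit} and because $q_k\ge q_{2n}$ for $k\ge2n$.

Parametrize the nearby symmetric surfaces as $C^{2,\gamma}$ graphs over $\Sigma_{\delta,c}$, along an equivariant extension of $N$ that is tangent to $\partial M$. By the implicit function theorem, for small $s$ and all $c\in I$ there is a graph $se_c+O(s^2)$ that meets $\partial M$ orthogonally and has mean curvature $\Phi(s,c)\,e_c$. The real function $\Phi$ is smooth, with
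\[
\Phi(0,c)=0,\qquad\partial_s\Phi(0,c)=\mu(c).
\]
For each small $s\ne0$, the function $\Phi(s,\cdot)$ has opposite signs at the endpoints of $I$, so it vanishes at some $c\in I$.

The corresponding graph is an embedded free boundary minimal annulus for $g_{\delta,c}$, with prismatic symmetry. If it were rotational, its axis would be close to the vertical one and invariant under the prismatic group, hence vertical. This is impossible, because the graph has a non-zero $\cos n\theta$ component. Theorem \ref{fail} is proved. \qed

\subsection{Discussion and open problems}
We do not know whether either bound in \eqref{P} is sharp. The splitting \eqref{split} relies on the embedding in $\R^4$, and it gives no information in negative curvature. In view of \cite{B1}, the most natural question left open by Corollary \ref{cor} is the following.

\smallskip
\noindent{\bf Open problem:} \emph{Does $E_b$, for every $b<1$, contain only one embedded minimal torus up to rotations?}

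\begin{thebibliography}{99}

\bibitem{B1} S. Brendle, Embedded minimal tori in $S^3$ and the Lawson conjecture, {\it Acta Math.} {\bf 211} (2013), 177--190.

\bibitem{B2} S. Brendle, Constant mean curvature surfaces in warped product manifolds, {\it Publ. Math. IH\'ES} {\bf 117} (2013), 247--269.

\bibitem{Ch} N. Chen, Radial pinching and topological rigidity for free boundary Gaussian $f$-minimal submanifolds, arXiv:2608.20923.

\bibitem{CG} O. Chodosh, M. Gianocca, preprint on the first Steklov eigenvalue of genus zero free boundary minimal surfaces (2026); cited as described in \cite{PZ,Z}.

\bibitem{EM} N. Ejiri, M. Micallef, Comparison between second variation of area and second variation of energy of a minimal surface, {\it Adv. Calc. Var.} {\bf 1} (2008), 223--239.

\bibitem{FHM} I. Fern\'andez, L. Hauswirth, P. Mira, Free boundary minimal annuli immersed in the unit ball, arXiv:2208.14998.

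\bibitem{FL} A. Fraser, M. Li, Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary, {\it J. Differential Geom.} {\bf 96} (2014), 183--200.

\bibitem{FS} A. Fraser, R. Schoen, Sharp eigenvalue bounds and minimal surfaces in the ball, {\it Invent. Math.} {\bf 203} (2016), 823--890.

\bibitem{HW} P. Hartman, A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, {\it Amer. J. Math.} {\bf 75} (1953), 449--476.

\bibitem{KM} R. Kusner, P. McGrath, On free boundary minimal annuli embedded in the unit ball, arXiv:2011.06884.

\bibitem{LM} V. Lima, A. Menezes, A two-piece property for free boundary minimal surfaces in the ball, {\it Trans. Amer. Math. Soc.} {\bf 374} (2021), 1661--1686.

\bibitem{Nit} J.C.C. Nitsche, Stationary partitioning of convex bodies, {\it Arch. Rational Mech. Anal.} {\bf 89} (1985), 1--19.

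\bibitem{PZ} D. Parise, J.J. Zhu, Uniqueness of free boundary minimal annuli, arXiv:2609.17512.

\bibitem{R} A. Ros, A two-piece property for compact minimal surfaces in a three-sphere, {\it Indiana Univ. Math. J.} {\bf 44} (1995), 841--849.

\bibitem{S} R. Schneider, {\it Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{Z} Y. Zhao, A spinorial proof of rigidity for free boundary minimal annuli, arXiv:2612.35483.

\end{thebibliography}
\end{document}
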